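\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{prop}{Proposition}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathcal E}
\newcommand{\ep}{\varepsilon}
\newcommand{\spec}{\operatorname{spec}}
\newcommand{\done}{\hfill$\square$\par\medskip}

\begin{document}
\title{Canonical changes of the time and rigidity\\ of the Toda lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the functions $v(q)$ for which the change of the time
$d\widetilde t=v\,dt$ maps an open or closed Toda lattice into a system with a
complete set of integrals polynomial in momenta. The function $v$ is only
assumed to be smooth, and the degrees and leading terms of the integrals are
arbitrary. For every root system of rank at least two we find all such
functions that do not depend on the coupling constants. For a single lattice
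we find all of them under an explicit condition on the Dynkin diagram, which
holds for the usual chains of five or more particles. In both cases $v$ is a
finite sum of exponentials from a short list. As examples, we give
non-exponential changes of the time for two lattices which violate this
condition.
\end{abstract}

\section{Introduction}
On the extended phase space the time and the energy are conjugate variables.
A nowhere vanishing function $v(q)$, the lapse function, and a constant $b$
define the transformation
\begin{equation}
d\widetilde t=v(q)\,dt\,,\qquad \widetilde H_b=\frac{H+b}{v(q)}\,.\label{time}
\end{equation}
For a general $v$ it destroys integrability. Tsiganov \cite{ts1,ts2} proved
that for the Toda lattice
\begin{equation}
H=\tfrac12(p,p)+V(q)\,,\qquad V=\sum_{\alpha\in P}a_\alpha e^{(\alpha,q)}\,,
\label{toda}
\end{equation}
where $P$ is a system of simple roots, integrability survives if
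$v=e^{(\beta,q)}$ with $\beta\in P$, for all values of $b$ and $a_\alpha$.
Here we consider the converse question.

\medskip\noindent
{\bf Problem:} {\it Find all the lapse functions $v(q)$ for which
(\ref{time}) maps a Toda lattice into an integrable system.}
\medskip

The surface $\widetilde H_b=E$ is an energy surface of $H-Ev$. So the problem
is related to the description of the straight lines of integrable potentials
passing through $V$. The closest earlier results are the following:
\par\noindent
- the coupling constant metamorphosis, or St\"ackel transform
\cite{hgdr,bkm,sb}, produces a lapse function from any known integrable
family $H-Ev$, but does not tell which families exist;
\par\noindent
- Kozlov and Treshchev \cite{kt} classified the integrable potentials which
are finite sums of real exponentials, and Combot \cite{co} extended their
conditions to rational integrals;
\par\noindent
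- the classifications reviewed by Oshima \cite{os} allow more general
potentials, but prescribe the leading terms of the integrals;
\par\noindent
- Kaloshin, Koval and Tsodikovich \cite{kkt} recently proved a rigidity
theorem for deformations of the three-particle lattice in the class of nearest
neighbour interactions.

We do not restrict the form of $v$, the leading terms of the integrals or
their degrees, and the rank is arbitrary. For instance, take the closed chain
of $N\geq5$ particles in the centre-of-mass frame. We show that the only
smooth lapse functions which lead to complete sets of polynomial integrals are
\begin{equation}
v=c+c_1e^{q_1-q_2}+\dots+c_Ne^{q_N-q_1}\,.\label{chain}
\end{equation}
That the functions in our list do preserve integrability follows from known
results. The new assertion is that there are no others.

In the second Section we state the classification. The third Section contains
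general facts on polynomial integrals. In the fourth Section we prove that a
smooth lapse function has to be an exponential polynomial. In the fifth
Section we exclude complex exponents and polynomial coefficients, and
determine the exponents. There we use the idea, taken from \cite{kt,co}, of
perturbing the exponential at a vertex of the Newton polytope. The last
Section is devoted to examples.

\section{The Toda lattices}
Throughout, $n\geq2$. The Euclidean product on $\R^n$ is extended bilinearly
to $\C^n$, and
\[
e^\gamma=e^{(\gamma,q)},\quad \gamma^\vee=\frac{2\gamma}{(\gamma,\gamma)},\quad
\partial_\gamma=(\gamma,\partial_q),\quad \delta_\gamma=(\gamma,\partial_p),
\quad H_W=\tfrac12(p,p)+W .
\]
We put $\{p_i,q_j\}=\delta_{ij}$ and $\Z_+=\{0,1,2,\dots\}$. The coordinates
vary in an open ball $\Omega\subset\R^n$. An {\it integral} is always a
polynomial in $p$ with coefficients in $C^\infty(\Omega,\C)$. A Hamiltonian is
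{\it integrable} if it has $n$ commuting integrals whose differentials are
independent on a dense set. A potential $W$ is integrable if $H_W$ is. A smooth
real function $v$ without zeroes is {\it admissible} if $\widetilde H_b$ is
integrable for uncountably many $b\in\R$.

Call a set of nonzero vectors connected if it is not a union of two nonempty
orthogonal parts. We use the following standard fact \cite[Ch.~4]{kac}. A
finite connected set which spans $\R^n$ and has no acute angles either is a
basis, or consists of $n+1$ vectors with a single linear relation, all of whose
coefficients are positive. If all the numbers $(\alpha,\beta^\vee)$ are
integers, this set is a system of simple roots, of finite or affine type
respectively. Twisted affine types are included. In (\ref{toda}) $P$ is any such
system and $a_\alpha\in\R\setminus0$. The finite type gives open lattices and
the affine type gives closed ones.

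A {\it complete spectrum} is a system of simple roots of affine type, or a set
similar to one of
\begin{equation}
\begin{aligned}
S_1&=\{e_1-e_2,\dots,e_{n-1}-e_n,\ e_n,\ 2e_n,\ -e_1,\ -2e_1\}\,,\\
S_2&=\{e_1-e_2,\dots,e_{n-1}-e_n,\ e_n,\ 2e_n,\ -e_1-e_2\}\,,
\end{aligned}\label{spectra}
\end{equation}
where $e_i$ is an orthonormal basis. It is known that for a complete spectrum
$S$ the potential $\sum_{\gamma\in S}c_\gamma e^\gamma$ is integrable for all
constants $c_\gamma$. See \cite{bo,rs} for the affine systems and
\cite{sk,in,dp,os} for (\ref{spectra}).

We call two different roots $\alpha,\beta\in P$ {\it twins} if $\alpha-\beta$
is orthogonal to all the other roots in $P$. Twins have the same neighbours
among the other vertices of the diagram. Hence there are no twins in
\[
\begin{gathered}
A_n,\ B_n,\ A_n^{(1)}\ \ (n\geq4),\qquad
C_n,\ C_n^{(1)},\ A_{2n}^{(2)},\ D_{n+1}^{(2)}\ \ (n\geq3),\\
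E_{6,7,8}\,,\quad E^{(1)}_{6,7,8}\,,\quad F_4\,,\quad F_4^{(1)},\quad E_6^{(2)}.
\end{gathered}
\]
Our main result is the following.

\begin{prop}\label{main}
Let $v$ be admissible for the Toda lattice (\ref{toda}). Assume one of the
following conditions:
\begin{itemize}
\item[(a)] $P$ has no twins;
\item[(b)] for each pair of twins $\alpha,\beta$ the function $v$ is also
admissible for some lattice with the same roots and another value of
$a_\alpha/a_\beta$;
\item[(c)] $v$ is a sum of smooth functions, each of a single variable
$(\alpha,q)$, $\alpha\in P$.
\end{itemize}
Then there are a complete spectrum $S\supset P$ and constants $c,c_\gamma$ such
that
\begin{equation}
v=c+\sum_{\gamma\in S}c_\gamma\,e^{(\gamma,q)}\,.\label{answer}
\end{equation}
Conversely, each function (\ref{answer}) without zeroes in $\Omega$ is
admissible for all values of $a_\alpha$, and $\widetilde H_b$ is integrable for
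all but finitely many $b$.
\end{prop}

Condition (b) holds if $v$ is admissible for all $a_\alpha$, as are the
functions of \cite{ts1}. In that setting the problem is thus solved for every
$P$. The proof occupies the next three Sections.

\section{Integrals polynomial in momenta}
Let $F_k$ be the part of $F$ of degree $k$ in $p$. The highest nonzero part
$F_d$ is the {\it symbol} of $F$. The equation $\{H_W,F\}=R$ reads
\begin{equation}
(p,\partial_q)F_k=R_{k+1}+(\partial_qW,\partial_p)F_{k+2}\,.\label{rec}
\end{equation}
By the representation theory of $sl(2)$, the operator $(p,\partial_q)$ is
injective on the forms of bidegree $(k,k+1)$ in $(p,q)$. Hence the
$q$-derivatives of order $k+1$ of the coefficients of $F_k$ are constant linear
combinations of the derivatives of order $k$ of the coefficients on the right
of (\ref{rec}). In particular, the symbol of an integral of degree $d$ is a
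polynomial of degree at most $d$ in $q$. Taylor's formula, applied for
$k=d,d-1,\dots,0$, gives
\begin{equation}
F=\mathcal S_W(jF,R)\,.\label{solve}
\end{equation}
Here $jF$ is the $d$-jet of $F$ at the centre of $\Omega$. The map
$\mathcal S_W$ is linear, and it is continuous in all its arguments, including
$W$, in the $C^\infty$ topology.

Let $\E$ be the algebra of {\it exponential polynomials}, that is, of finite
sums $W=\sum W_\gamma(q)e^\gamma$ with polynomial $W_\gamma$ and
$\gamma\in\C^n$. Put $\spec W=\{\gamma:W_\gamma\neq0\}$. The same recursion
shows that $F\in\E[p]$ whenever $W,R\in\E[p]$. It also shows that for an
integral $F$ of degree $d$
\begin{equation}
\text{each exponent of $F_{d-k}$ is a sum of at most $k/2$ elements of
$\spec W$.}\label{sums}
\end{equation}

For a homomorphism $\chi:\C^n\to\C^*$ and a vector $z$ the map
\begin{equation}
Q(q)\,e^\gamma\mapsto\chi(\gamma)\,Q(q+z)\,e^\gamma\label{aut}
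\end{equation}
is a Poisson automorphism of $\E[p]$. These maps preserve the degrees, the
commutativity and the algebraic independence of integrals. So do the
substitutions $W\mapsto sW+s'$, $s\neq0$, accompanied by a rescaling of $p$.

The next statement plays the role of Ziglin's lemma \cite{zi}.

\begin{prop}\label{limit}
Let $W_\ep\to W$ in $C^\infty(\Omega)$ along a sequence $\ep\to0$. Let each
$H_{W_\ep}$ have $n$ commuting algebraically independent integrals of degree at
most $D$. Then $H_W$ has $n$ commuting integrals $F^j$ with algebraically
independent symbols, and so is integrable. If $W_\ep=W+\ep R+o(\ep)$, there
are polynomials $G^j$ in $p$ such that
\begin{equation}
\{H_W,G^j\}+\{R,F^j\}=0\,,\qquad j=1,\dots,n\,.\label{first}
\end{equation}
\end{prop}

The polynomials of degree at most $m$ in the given integrals form a space
$B_m(\ep)$ of dimension $\binom{m+n}{n}$. Choose in it a basis with orthonormal
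jets, and pass to a subsequence along which these jets converge for all $m$. By
(\ref{solve}) the bases converge. Their limits span spaces $B_m$, of the same
dimensions, of mutually commuting integrals of $H_W$. The symbols of $B_m$ span
a space of dimension $\binom{m+n}{n}$ of polynomials in $(p,q)$ of degree at
most $2mD$.

Let $f_1,\dots,f_r$ be a maximal algebraically independent set among all these
symbols. Take an affine $r$-plane on which they remain independent. Restriction
to this plane is injective on the algebra generated by the symbols, since a
nonzero element of this algebra satisfies an equation over $\C[f_1,\dots,f_r]$
with nonzero constant term. Hence $\binom{m+n}{n}\leq\binom{2mD+r}{r}$ for all
$m$, and $r\geq n$.

Let $F$ be the limit of integrals $F_\ep$. Then
$K_\ep=\ep^{-1}\{H_W,F_\ep\}$ tends to $K=-\{R,F\}$. By (\ref{solve}) the
function $K_\ep-\{H_W,\mathcal S_W(0,K_\ep)\}$ belongs to the
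finite-dimensional space $\{H_W,\mathcal S_W(\,\cdot\,,0)\}$. The same is then
true for $K$, which gives (\ref{first}).\done

We shall need two remarks. First, a constant sequence shows that the integrals
of any integrable potential may be chosen with independent symbols. Second, let
the given integrals be rational functions of $\ep$ with values in a
finite-dimensional space. Then we may use bases of $B_m(\ep)$ which are
rational in $\ep$, and regular and independent at $\ep=0$. In this case the
$F^j$ are the values at $\ep=0$ of polynomials in the given integrals with
coefficients in $\C(\ep)$.

\subsection{Potentials of one variable}
Fix $\mu\in\R^n\setminus0$ and orthonormal coordinates $q=(x,y)$ with
$x=(\mu,q)/|\mu|$. Let
\[
u(x)=\sum_{0<c\leq1}u_c\,e^{c\mu}\,,\qquad
h=\tfrac12p_x^2+\kappa x+u(x)\,,\qquad X=\{h,\cdot\}\,,
\]
where the sum is finite, the $u_c$ are constants and $u_1\neq0$. For
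$\kappa=0$ we call $R\in\E[p]$ {\it finite} if $\Phi(h,X)R=0$ for some nonzero
polynomial $\Phi$.

\begin{prop}\label{one}
\begin{itemize}
\item[1.] Let $W=u(x)+\kappa x+\ell(y)$ with $\ell$ linear. Every integral of
$H_W$ is a polynomial in $h,y,p_y$.
\item[2.] Let $\kappa=0$ and $R=Q(q)e^\nu$, where $Q$ is a nonzero polynomial
and $\nu\notin\C\mu$. Suppose that $H_u$ has $n$ commuting algebraically
independent integrals $F^j$ for which (\ref{first}) holds, with $W=u$, up to
finite terms. Then $R$ is finite.
\item[3.] Let this $R$ be finite. If $u=u_1e^\mu$, then $\partial_\mu Q=0$ and
$-(\nu,\mu^\vee)\in\Z_+$. If $Q=1$ and $(\nu,\mu^\vee)=-1$, then $u_c=0$ for
$c\neq\frac12,1$.
\end{itemize}
\end{prop}

1. Let $\phi\in\E[p]$ have exponents in $\R_{\geq0}\,\mu$. Regarding $y,p_y$ as
parameters, write $\phi=\psi_0(x,h)+p_x\psi(x,h)$. Then
\[
X\phi=p_x\,\partial_x\psi_0+2(h-\kappa x-u)\,\partial_x\psi-(\kappa+u')\,\psi\,.
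\]
If $\psi\neq0$ and $g(x,h)e^{kx}$ is its term with the largest exponent, then
$k\geq0$ and $X\phi$ contains the nonzero term
$-u_1\bigl(2\partial_xg+(2k+|\mu|)g\bigr)e^{(k+|\mu|)x}$. It follows that
$X\phi=0$ only if $\phi$ is a polynomial in $h$, and that $X\phi$ is never a
nonzero polynomial in $h$. Thus $X^2\phi=0$ implies $X\phi=0$.

By (\ref{sums}) this applies to an integral $F$ and to all $X^kF$. The operator
$Y=\{H_W-h,\cdot\}$ commutes with $X$ and is locally nilpotent on polynomials
in $y,p_y$. Since $XF=-YF$, some power of $X$ kills $F$. Hence $XF=0$.

2. The $n+1$ polynomials $h,F^1,\dots,F^n$ in $h,y,p_y$ commute, so they are
dependent. Take a relation $\Psi(h,F)=0$ of least degree. Then
$\Delta=\Psi_h(h,F)$ is a nonzero polynomial in $h,y,p_y$. The bracket of the
relation with $R$ gives
\[
\Delta\cdot XR=\{H_u,G\}+\text{finite terms}\,.
\]
Let $\eta\neq0$ be the $y$-component of $\nu$. We keep only the terms lying in
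$\E_x[p_x]\otimes\C[y,p_y]\,e^{(\eta,y)}$, where $\E_x$ consists of the
exponential polynomials in $x$.

Suppose that $R$ is not finite. Then there is a $\C[h,X]$-linear map from
$\E_x[p_x]$ to the field $\C(h,X)$ which turns $R$ into $r(y)e^{(\eta,y)}\neq0$.
It kills the finite terms, and we obtain
\[
X\,\Delta\,r=\bigl(X+(\eta,p_y)+(p_y,\partial_y)\bigr)\,g\,,\qquad
g\in\C(h,X)[y,p_y]\,.
\]
Compare the parts of highest degree in $y$. The linear function
$X+(\eta,p_y)$ has to divide the highest part of $r$ or that of $\Delta$. This
is impossible, since $r$ does not contain $p_y$ and $\Delta$ does not contain
$X$.

3. Fix $y$ and a generic value of $h$. Along a complex trajectory of $h$ the
function $R$ solves a linear equation with constant coefficients. So it extends
to an entire function of $t$. The variable $U=e^{-\mu/2}$ satisfies
\begin{equation}
\dot U^2=\tfrac12|\mu|^2\Bigl(hU^2-\sum u_c\,U^{2-2c}\Bigr)\,,\label{U}
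\end{equation}
and it reaches $U=0$ in finite time with $\dot U\neq0$.

If $u=u_1e^\mu$, then $t$ is holomorphic in $U$ at $U=0$. Hence so is
$Q(-2|\mu|^{-1}\log U,y)\,U^{-(\nu,\mu^\vee)}$, which proves the first claim. In
the second case $U(t)$ itself is entire. Then $\dot U^2$ is holomorphic in $U$
at $U=0$, and (\ref{U}) forces $2c\in\Z$.\done

Next we introduce a grading. Let $W\in\E$ have real spectrum. Let $w$ be a real
linear function such that $w(\mu)=1$ for some $\mu\in\spec W$, and $w<1$ on the
rest of the spectrum. Give the monomial $p^aq^be^\gamma$ the {\it weight}
$|a|/2+w(\gamma)$. The Poisson bracket lowers the weight by $1/2$. By
(\ref{sums}) an integral $F$ of degree $d$ has weight at most $d/2$. Its part
$F'$ of weight $d/2$ has the same symbol as $F$, and it is an integral for the
potential $W_\mu e^\mu$. If two integrals commute, so do these parts.

Apply this to $V$ with $w=(\alpha,\cdot)/(\alpha,\alpha)$. By Proposition
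\ref{one}.1 the symbol of any integral of the Toda lattice is killed by all
$\partial_\alpha$, $\alpha\in P$. So {\it it does not depend on $q$}. In
particular, the integrals of $H$ of degree at most $d$ form a space of
dimension at most $\binom{d+n}{n}$.

\subsection{Change of the time}
The following form of the coupling constant metamorphosis \cite{hgdr,bkm}
needs no assumption on the dependence of the integrals on the parameter.

\begin{prop}\label{dual}
Let one of the families $\widetilde H_b$ and $H-Ev$ be integrable for
uncountably many real values of its parameter. Then all the potentials of the
pencil $sV+s'v$, $s,s'\in\C$, are integrable, with a common bound for the
degrees of the integrals. If $v$ is analytic, $\widetilde H_b$ is integrable for
all but finitely many $b$.
\end{prop}

In either family the parameter enters only the potential, and it enters
linearly. The Killing tensors of given rank of any metric form a
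finite-dimensional space. By descending induction as in (\ref{rec}), the
integrals of degree at most $d$ of all members of the family lie in one
finite-dimensional space. They are singled out there by linear equations
depending linearly on the parameter. So, outside a finite set of values, the
space of these integrals has the least possible dimension and is spanned by
integrals polynomial in the parameter. Call a value generic if this is true for
all $d$. Only countably many values are not generic.

The relation $H+b=Ev$ identifies polynomials $F$ in $(p,E)$ with polynomials
$\widetilde F$ in $(p,b)$. Their differentials in $(p,q)$, taken at fixed $E$
and at fixed $b$, satisfy
\[
d\widetilde F=dF+(\partial_EF)\,d\widetilde H_b\,,\qquad
d\widetilde H_b=v^{-1}\,d(H-Ev)\,.
\]
Therefore the two families have the same algebra $\mathcal A$ of integrals
polynomial in the parameter, with the same brackets. At each point the
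differentials of $\mathcal A$ span the same space $\Lambda$ in both pictures.

For generic $E$ the integrals of $H-Ev$ of degree at most $d$ form a space of
dimension at most $\binom{d+n}{n}$, because this holds at $E=0$. So no $n+1$ of
them are algebraically independent. Since generic values are dense,
$\dim\Lambda\leq n$ everywhere.

By the hypothesis, $\Lambda$ is therefore Lagrangian on a dense set for
infinitely many values of one of the parameters. Hence $\mathcal A$ is
commutative. Moreover, in each picture some $n$ of its elements are independent
at some point $(p,q)$, for all but finitely many values of the parameter.
Proposition \ref{limit} now gives the first claim, including the finitely many
exceptional ratios $s:s'$. For analytic $v$ the integrals are analytic, and
independence at one point gives the second claim.\done

For $v$ of the form (\ref{answer}) all the potentials $V-Ev$ are integrable.
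So the converse part of Proposition \ref{main} is proved. From now on $v$ is
admissible.

\section{Smooth lapse functions}
\begin{prop}\label{smooth}
Under any of the conditions (a), (b), (c) the function $v$ belongs to $\E$.
\end{prop}

Consider $\mathcal F=C^\infty(\Omega,\C)/\E$ as a module over the polynomials in
$\zeta=\partial_q$. The {\it support} of an element is the set of zeroes of its
annihilator in $\C^n$. If the support is finite, the derivatives of the
function span a finite-dimensional space, so the function lies in $\E$.
Multiplication by a polynomial in $q$ does not enlarge the support.
Multiplication by $e^\beta$ shifts it by $\beta$, since
$e^\beta\zeta=(\zeta-\beta)e^\beta$. We have to show that the support of $v$ has
no component of positive dimension.

Let $Z\subset\C^n$ be an irreducible variety of positive dimension, $\mathcal
F_Z$ the localization at its prime ideal, and $\mathcal N\subset\mathcal F_Z$ a
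submodule. Some $\zeta_i$ is invertible in the local ring. Comparing the highest
powers of $p_i$, we see that for $g\in\mathcal F_Z[p]$
\begin{equation}
(p,\zeta)\,g\in\mathcal N[p]\quad\Longrightarrow\quad g\in\mathcal N[p]\,.
\label{div}
\end{equation}
If $\mathcal N\neq0$ is finitely generated, then by Nakayama's lemma its
reduction $\overline{\mathcal N}$ modulo the prime ideal is a nonzero vector
space over the field $\C(Z)$.

Apply Proposition \ref{limit} to $V+\ep v$. We get integrals $F^j$ of $H$, with
independent symbols $f^j(p)$, which satisfy (\ref{first}) with $R=v$. Note that
\begin{equation}
\text{if $(p,\zeta)$ divides all $\delta_\zeta f^j$ over $\C(Z)$, then $Z$ is a
line through $0$.}\label{jac}
\end{equation}
Indeed, the Jacobian $\det(\partial f^j/\partial p_i)\not\equiv0$ then vanishes
on the hyperplane $(p,\zeta)=0$ for generic $\zeta\in Z$, and it has only
finitely many linear factors.

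We omit the index $j$ and put $d=\deg F$. By (\ref{rec}), up to terms
polynomial in $q$,
\[
F_{d-2}=\sum_{\beta\in P}a_\beta\,\phi_\beta(p)\,e^\beta\,,\qquad
\phi_\beta=\frac{\delta_\beta f}{(\beta,p)}\,,
\]
and the $\phi_\beta$ are polynomials. The parts $G_k$ with $k\geq d-1$ lie in
$\E[p]$. So in $\mathcal F[p]$ equation (\ref{first}) gives
\begin{align}
(p,\zeta)\,G_{d-2}&=(\delta_\zeta f)\,v\,,\label{e1}\\
(p,\zeta)\,G_{d-4}&=\sum_{\beta\in P}a_\beta\Bigl(\delta_\beta(e^\beta G_{d-2})
+(\delta_{\zeta-\beta}\,\phi_\beta)\,e^\beta v\Bigr)+r\,,\label{e2}
\end{align}
where the coefficients of $r$ are supported in the support of $v$.

Let $Z$ be a component of positive dimension of the support of $v$, and let
$\mathcal N$ be generated by $v$. By (\ref{div}) we may reduce (\ref{e1}) to
$\overline{\mathcal N}$, and (\ref{jac}) applies. Thus every such component is a
line $\C\xi$, and $\phi_\xi=\delta_\xi f/(\xi,p)$ is a polynomial.

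Fix such a $\xi$ and a root $\alpha\in P$ outside $\C\xi$. Now take
$Z=\alpha+\C\xi$. This line misses the origin, so $r=0$ in $\mathcal F_Z[p]$.
For $\beta\notin Z$ we have $e^\beta v=0$ in $\mathcal F_Z$. Multiplying
(\ref{e1}) by $e^\beta$ and using (\ref{div}) with $\zeta-\beta$ in place of
$\zeta$, we get $e^\beta G_{d-2}=0$ as well.

Let $\mathcal N\neq0$ be generated by the elements $e^\beta v$ with
$\beta\in P\cap Z$, and let $m_\beta$ be their classes in
$\overline{\mathcal N}$. On $Z$ write $\zeta=\beta+t_\beta\xi$. By (\ref{e1}) and
(\ref{div}), $e^\beta G_{d-2}$ lies in $\mathcal N[p]$ and has the class
$\phi_\xi m_\beta$. Then (\ref{e2}) shows that $(p,\zeta)$ divides
\[
\sum_{\beta\in P\cap Z}a_\beta\,
\bigl(\delta_\beta\phi_\xi+t_\beta\,\delta_\xi\phi_\beta\bigr)\,m_\beta\,.
\]
On the hyperplane $(p,\zeta)=0$ we have $(\beta,p)=-t_\beta(\xi,p)$. The second
derivatives of $f$ cancel there, and
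\[
\delta_\beta\phi_\xi+t_\beta\,\delta_\xi\phi_\beta
=-(\beta,\xi)\left(\frac{\delta_\xi f}{(\xi,p)^2}
+\frac{t_\beta\,\delta_\beta f}{(\beta,p)^2}\right)
=-\frac{(\beta,\xi)}{t_\beta}\,\frac{\delta_\zeta f}{(\xi,p)^2}\,.
\]
By (\ref{jac}) one of the $\delta_\zeta f^j$ does not vanish on this hyperplane.
We arrive at a relation which no longer contains the integrals:
\begin{equation}
\sum_{\beta\in P\cap Z}a_\beta\,\frac{(\beta,\xi)}{t_\beta}\,m_\beta=0\,.
\label{key}
\end{equation}

The classes $m_\beta$ span $\overline{\mathcal N}\neq0$. So (\ref{key}) is a
contradiction as soon as $(\alpha,\xi)\neq0$, $\alpha\notin\C\xi$ and
$P\cap Z=\{\alpha\}$. To choose such an $\alpha$, recall that a linear relation
in $P$, if there is one, involves all the roots, at least three in number, with
coefficients of one sign. This excludes the unwanted coincidences in each of the
following cases:
\par\noindent
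- if $\xi$ is parallel to a root in $P$, take for $\alpha$ a neighbour of this
root;
\par\noindent
- if $\xi$ is parallel to the difference of two roots in $P$ which are not twins,
take a third root with $(\alpha,\xi)\neq0$;
\par\noindent
- if $\xi$ is parallel neither to a root in $P$ nor to a difference of two of
them, take any root with $(\alpha,\xi)\neq0$.

There remains the case $\xi=\alpha-\beta$, where $\alpha,\beta$ are twins. It
does not occur under (a). It does not occur under (c) either, since then the
support of $v$ lies on the lines spanned by the roots. In this case
$P\cap Z=\{\alpha,\beta\}$ and $(\alpha,\xi)>0>(\beta,\xi)$. The classes
$m_\alpha,m_\beta$ do not depend on the coupling constants. Under (b) they
satisfy two independent relations (\ref{key}). So they both vanish, which is
again a contradiction.\done

\section{Exponential lapse functions}
In this Section $v\in\E$ is admissible for one lattice. Conditions (a)--(c) are
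no longer needed.

\begin{prop}\label{real}
The spectrum of $v$ is real.
\end{prop}

Otherwise let $\sigma\neq0$ be a longest imaginary part of an exponent of $v$.
For $\alpha\in P$ put
$w(\gamma)=(\alpha',\mathrm{Re}\,\gamma)+N(\sigma,\mathrm{Im}\,\gamma)$, where
$\alpha'$ is a generic vector close to $\alpha$ and $N$ is large. On $P$ the
maximum of $w$ is attained only at $\alpha$. On $\spec v$ it is attained at a
single point $\nu$, and $\mathrm{Im}\,\nu=\sigma$.

Apply (\ref{aut}) with $\chi=t^{-w}$ and $z=0$ to
$t^{w(\alpha)}V+\ep\,t^{w(\nu)}v$. Here $t\to+0$ and $\ep$ is a sufficiently
small positive power of $t$. The result is
$a_\alpha e^\alpha+\ep\,v_\nu e^\nu+o(\ep)$. By Propositions \ref{limit} and
\ref{one}, either $\nu\in\C\alpha$ or $(\nu,\alpha^\vee)\in\Z$. So each
$\alpha\in P$ is parallel or orthogonal to $\sigma$. This is impossible, because
$P$ is connected and spans $\R^n$.\done

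Call an exponent $\mu\neq0$ {\it maximal} if no $c\mu$ with $c>1$ is an exponent.
For constant coefficients the integrality condition below is that of Kozlov and
Treshchev \cite{kt}. We need it for polynomial coefficients.

\begin{prop}\label{spec}
Let $W\in\E$ be integrable, with real spectrum $\Gamma$. Let $\Gamma\setminus0$
be connected and span $\R^n$. Then the set $M$ of maximal exponents is a system
of simple roots of finite or affine type, and
\begin{equation}
-(\nu,\mu^\vee)\in\Z_+\label{KT}
\end{equation}
for all $\mu\in M$ and $\nu\in\Gamma\setminus\R\mu$. The coefficients $W_\mu$,
$\mu\in M$, are constant. If $M$ is affine, all $W_\nu$ with $\nu\neq0$ are
constant.
\end{prop}

Call $(\mu,\nu)$ a {\it leading pair} if there is a linear function $w$ such
that $w(\mu)=1$, $w<1$ on $\Gamma\setminus\{\mu\}$, and the maximum of $w$ on
$\Gamma\setminus\R\mu$ is attained at $\nu$, not necessarily only there. Let $A$
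and $B$ be the highest homogeneous parts of $W_\mu$ and $W_\nu$. We first prove
that a leading pair satisfies (\ref{KT}) and
\begin{equation}
\partial_\mu\log B+\partial_{\nu+k\mu}\log A=0\,,\qquad k=-(\nu,\mu^\vee)\,.
\label{log}
\end{equation}

Let $F$ be an integral of degree $d$. By (\ref{sums}) its terms with exponents
outside $\R\mu$ have weight at most $d/2-1+w(\nu)$. In $\{H_W,F\}=0$ take the
terms with exponents in $\nu+\Z\mu$ and of the largest possible weight
$(d-1)/2+w(\nu)$. They give
\begin{equation}
\{H_{W_\mu e^\mu},G\}+\{W_\nu e^\nu,F'\}=0\,,\label{top}
\end{equation}
where the exponents of $G$ lie in $\nu+\Z\mu$. By the Leibniz rule such an
equation holds for any polynomial in the functions $F'$.

Take a generic real $z$. Apply (\ref{aut}) with the shift $z/\ep$ and with
$\chi(\mu)=1/W_\mu(z/\ep)$, $\chi(\nu)=1/W_\nu(z/\ep)$. The two potentials in
(\ref{top}) become
\[
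\bigl(1+\ep(\lambda,q)\bigr)e^\mu+O(\ep^2)\,,\qquad
\bigl(1+\ep(\lambda',q)\bigr)e^\nu+O(\ep^2)\,,
\]
where $\lambda$ and $\lambda'$ are the gradients of $\log A$ and $\log B$ at $z$.
By the second remark after Proposition \ref{limit}, we may choose $n$ commuting
integrals $F_\ep$ for the first potential which are rational in $\ep$, and
regular and independent at $\ep=0$. The corresponding $G_\ep$ are regular too.
Indeed, the leading coefficient of a pole would be an integral of $H_{e^\mu}$
with exponents outside $\R\mu$, contrary to (\ref{sums}).

Let $L$ be the sum of a scalar and a skew-symmetric matrix, with
$L\mu=-\lambda$. The similarity $\gamma\mapsto\exp(\ep L)\gamma$, combined with a
rescaling of $p$, preserves the form of our equations. It turns the two
potentials into
\[
e^\mu+O(\ep^2)\,,\qquad\bigl(1+\ep(\lambda'+L\nu,q)\bigr)e^\nu+O(\ep^2)\,.
\]
Now expand $F_\ep=F_{(0)}+\ep F_{(1)}+\dots$, and $G_\ep$ likewise. Both
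$F_{(0)}$ and $F_{(1)}$ are integrals of $H_{e^\mu}$, and
\[
\begin{gathered}
\{H_{e^\mu},G_{(0)}\}+\{e^\nu,F_{(0)}\}=0\,,\\
\{H_{e^\mu},G_{(1)}\}+\{(\lambda'+L\nu,q)\,e^\nu,F_{(0)}\}=-\{e^\nu,F_{(1)}\}\,.
\end{gathered}
\]
By Proposition \ref{one} the first equation shows that $e^\nu$ is finite, which
gives (\ref{KT}). Since $F_{(1)}$ is a polynomial in $h,y,p_y$, the right side of
the second equation is then finite. The same Proposition now gives
$(\lambda'+L\nu,\mu)=0$. As $(L\nu,\mu)=(\lambda,\nu+k\mu)$, this is (\ref{log}).

Suppose that $\Gamma$ contains non-parallel vectors at an acute angle. Among the
vectors occurring in such pairs choose a longest one $\mu$, and put
$w=(\mu,\cdot)/(\mu,\mu)$. A vector $\gamma\neq\mu$ with $w(\gamma)\geq1$ would be
longer than $\mu$ and would also occur in such a pair. So $w$ defines a leading
pair with $(\nu,\mu)>0$, contrary to (\ref{KT}).

Hence $M$ has no acute angles, and it is either a basis or a set of $n+1$ vectors
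with a positive relation. For different $\mu,\beta\in M$ we can therefore choose
$w$ with $w(\mu)=1$, $w(\beta)=0$ and $w<0$ on the rest of $M$. Thus every pair
with $\mu\in M$ and $\nu\in\Gamma\setminus\R\mu$ is leading. This proves
(\ref{KT}), and $M$ is a system of simple roots.

Let an irreducible factor $D$ of $AB$ enter $A$ and $B$ with multiplicities $i$
and $j$. By (\ref{log}) it divides a derivative of itself, which therefore
vanishes:
\begin{equation}
(j+ki)\,\partial_\mu D+i\,\partial_\nu D=0\,.\label{res}
\end{equation}
If $\mu,\nu\in M$ are neighbours, we also have
$j\,\partial_\mu D+(i+lj)\,\partial_\nu D=0$ with $l=-(\mu,\nu^\vee)$. The
determinant of these two equations is $ki^2+klij+lj^2>0$. Every $\mu\in M$ has a
neighbour, so $\partial_\mu$ kills all the factors of $A$.

For an arbitrary $\nu\in\Gamma\setminus\R\mu$, equation (\ref{res}) with $i=0$
shows that $\partial_\mu$ also kills the remaining factors of $B$. So
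$\partial_\mu A=\partial_\mu B=0$. If $\nu\in M$, or if $M$ is affine, the
highest part of $W_\nu$ is thus constant along a spanning set of directions.
Hence $W_\nu$ is constant.\done

Apply this to a generic member $W$ of the pencil $sV+s'v$. Its spectrum is
$\Gamma=P\cup\spec v$. Call the ray through $\mu\in M$ {\it multiple} if it
contains another exponent $c\mu$ with $0<c<1$. By (\ref{KT}),
$c\,(\mu,\beta^\vee)\in\Z$ for every neighbour $\beta$ of $\mu$. So $\mu$ is longer
than all its neighbours, and two adjacent rays cannot both be multiple. Moreover,
either all the bonds at $\mu$ are double and $c=\frac12$, or all of them are
triple and $c\in\{\frac13,\frac23\}$.

\begin{prop}\label{poly}
The polynomial part $v_0$ of $v$ is constant.
\end{prop}

Let $k=\deg v_0\geq1$. If $M$ is of finite type, put $c=0$. If $M$ is affine,
choose $\alpha\in P$ whose ray is not multiple, and choose $c$ so that $v-cV$ does
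not contain $e^\alpha$. In the potential
\[
\ep^{k-1}(v-cV+\ep V)
\]
shift the polynomial coefficients by $z/\ep$, with generic $z$, and drop the
constant term. As $\ep\to0$ the polynomial part tends to $(\lambda,q)$ with
$\lambda\neq0$. Every other coefficient is a number depending on $\ep$, times
$1+O(\ep)$.

For $\mu\in M$ define $t_\mu>0$ by the condition that the substitution
$e^{r\mu}\mapsto t_\mu^re^{r\mu}$ makes the largest of these numbers on the ray of
$\mu$ equal to one in modulus. If $M$ is a basis, apply (\ref{aut}) with
$\chi(r\mu)=t_\mu^r$ for all $\mu\in M$.

If $M$ is affine, with the relation $\sum m_\mu\mu=0$, do the same on all the rays
but one. For the exception take a vertex $\mu_0$ whose removal leaves the diagram
connected. Here all the $t_\mu$ are bounded away from zero, and the one on the ray
of $\alpha$ tends to infinity. Therefore
\[
\bigl(\chi(\mu_0)/t_{\mu_0}\bigr)^{m_{\mu_0}}=\prod_{\mu\in M}t_\mu^{-m_\mu}\to0\,,
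\]
and the ray of $\mu_0$ disappears in the limit.

In both cases a subsequence converges to a potential
$(\lambda,q)+\sum_{\mu\in M'}u^\mu$, which is integrable by Proposition
\ref{limit}. Here $M'$ is a connected basis, and $u^\mu\neq0$ is a sum of
exponentials with constant coefficients on the ray of $\mu$. The exponents of its
integrals $F^j$ lie in the cone spanned by $M'$. On this algebra, deleting all the
terms outside a face of the cone preserves products and Poisson brackets. It also
preserves the symbols of the $F^j$.

Keep first only the closed ray of $\mu$ and use Proposition \ref{one}.1. Then keep
only the exponent zero. We find that the polynomial parts of the $F^j$ commute with
\[
h_\mu=\tfrac12(\mu,p)^2+(\mu,\lambda)(\mu,q)\,,\qquad\mu\in M'\,.
\]
These polynomial parts are $n$ independent commuting functions. Hence all the
$dh_\mu$ lie in one Lagrangian space, and
\[
0=\{h_\mu,h_\beta\}=(\mu,\beta)\bigl[(\beta,\lambda)(\mu,p)-(\mu,\lambda)(\beta,p)\bigr]\,.
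\]
For neighbours this gives $(\mu,\lambda)=(\beta,\lambda)=0$. So $\lambda=0$, a
contradiction.\done

For potentials with constant coefficients and periodic rational integrals, an
analogue of the next statement is contained in \cite{co}.

\begin{prop}\label{triple}
A ray at a triple bond is not multiple.
\end{prop}

Otherwise $n=2$, and $M$ is either $\{\mu,\beta\}$ of type $G_2$ or
$\{\mu,\beta,\gamma\}$ of type $D_4^{(3)}$. Here $(\beta,\mu^\vee)=-1$, and only
the ray of $\mu$ is multiple. We drop the constant term of $v$ and choose a family
$W_\ep$ of integrable potentials as follows.

For $G_2$ we shift the coefficients of $W$ by $z/\ep$, so that they become
asymptotically constant. For $D_4^{(3)}$ we take generic members of the pencil
tending to a special member. If the ray of $\mu$ meets $P$, the parts of $V$ and $v$
on this ray are linearly independent. Then we choose a special member without
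$e^\mu$ but with another term on this ray. If the ray does not meet $P$, then
$P=\{\beta,\gamma\}$, and we choose a special member without $e^\gamma$.

Multiply $W_\ep$ by $s>0$ and apply a positive character $\chi$. We choose them so
that three coefficients have modulus one: that of $e^\beta$, that of $e^\mu$, and
the largest of the others on the ray of $\mu$.

In the affine case $s$ is bounded, and $\chi(\mu),\chi(\beta)$ are bounded away from
zero. So $\chi(\gamma)$ is bounded. For the first special member $s\to0$, and for the
second one the coefficient of $e^\gamma$ in $W_\ep$ tends to zero. Thus the term
$e^\gamma$ disappears in the limit.

In all cases a subsequence converges to an integrable potential $u+c\,e^\beta$ with
$c\neq0$, where $u$ contains $e^\mu$ and at least one of $e^{\mu/3}$, $e^{2\mu/3}$. By
(\ref{aut}) we may let $c\to0$ with bounded degrees of the integrals. Propositions
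\ref{limit} and \ref{one}.2 show that $e^\beta$ is finite for this $u$. This
contradicts Proposition \ref{one}.3.\done

We can now finish the proof of Proposition \ref{main}. Each ray carries at most two
exponents, $\mu$ and $\mu/2$. If $M$ is affine, all the coefficients are constant.

If $M$ is a basis, let $w=1$ on the shortest exponent of every ray. Apply
$\chi=\ep^w$ to $W$ without its constant term, and divide by $\ep$. The limit is
integrable and consists of the terms with the shortest exponents. They are maximal
in it, so their coefficients are constant by Proposition \ref{spec}. Thus all the
coefficients of $v$ are constant in this case too.

If no ray is multiple, $\Gamma\setminus0=M$ is contained in an affine system. A
vertex which is longer than all its neighbours and has only double bonds occurs only
in $C_n$, $C_n^{(1)}$, $A_{2n}^{(2)}$ and $A_{2n-1}^{(2)}$, where $C_2=B_2$ and
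$A_3^{(2)}=D_3^{(2)}$. Adding the halves of such roots, we get a subset of $S_1$ in
the first three cases and of $S_2$ in the last one. So $\Gamma\setminus0$ lies in a
complete spectrum, and (\ref{answer}) is proved.\done

\section{Examples}
For $P=A_{N-1}^{(1)}$ the only complete spectrum containing $P$ is $P$ itself. This
gives (\ref{chain}) for $N\geq5$. By condition (c) the same answer holds for $N=3,4$
among the lapse functions of nearest neighbour type.

The proof used admissibility only through Proposition \ref{dual}. So it also gives a
rigidity statement. If $N\geq5$ and a smooth potential $v$ in the centre-of-mass frame
is not of the form (\ref{chain}), then $H+\ep v$ has no complete set of commuting
polynomial integrals for all but countably many $\ep$. This covers every nonconstant
polynomial perturbation and every genuinely long-range one. The statement concerns
linear families and polynomial integrals, so it complements the theorem of \cite{kkt}
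and does not contain it.

For a single lattice with twins the conclusion of Proposition \ref{main} may fail. For
the lattices of type $D_n$ this is shown by the boundary terms $\sinh^{-2}q_n$ of
Inozemtsev \cite{in,os}. It fails even for the three-particle chain considered in
\cite{ts1}.

\begin{prop}\label{ex}
Let $P$ be of type $A_2^{(1)}$ or $D_4^{(1)}$, let $a_\alpha>0$, and put
$V_\alpha=a_\alpha e^\alpha$. Then the function
\[
v=\sum_{\{\alpha,\beta\}\ \mathrm{twins}}\frac{V_\alpha V_\beta}{(V_\alpha-V_\beta)^2}
\]
is admissible on any ball which avoids its poles.
\end{prop}

We use a limit of the kind introduced by Inozemtsev \cite{in}. Limits intermediate
between the trigonometric and the Toda systems are studied in \cite{bt}. A translation
and a rescaling reduce the problem to $a_\alpha=1$. Up to a constant, the Weierstrass
function with the periods $2\pi i$ and $mT$ is
\[
\wp(x)=\tfrac14\sum_{k\in\Z}\sinh^{-2}\frac{x+kmT}{2}\,.
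\]
For $m\geq3$ and $T\to+\infty$ we have
\[
\wp(x)\to\tfrac14\sinh^{-2}\frac x2\,,\qquad e^T\wp(x-T)\to e^x\,,\qquad
e^T\wp(x-kT)\to0\quad(2\leq k\leq m-2)\,.
\]

Take a reduced irreducible root system and constants $g_\rho$ depending only on
$|\rho|$. The potential $\sum_{\rho>0}g_\rho\,\wp\bigl((\rho,q)\bigr)$ has $n$ commuting
integrals whose symbols are the basic invariants of the Weyl group \cite[\S3]{efmv}.
Put $g_\rho=-E$ for the long roots and $g_\rho=e^T$ for the short ones.

For $A_2^{(1)}$ write $P=\{\alpha_1,\alpha_2,\alpha_3\}$. Take the system $G_2$, with
short roots $\pm\alpha_i$ and long roots $\alpha_i-\alpha_j$, and put $m=3$. Translate
$q$ so that the $(\alpha_i,q)$ change by $-T,-T,2T$. Modulo the period, the arguments of
the $\alpha_i$ change by $-T$ and those of the long roots do not change.

For $D_4^{(1)}$ write $P=\{e_1,\dots,e_4,\sigma\}$ with
$\sigma=-\frac12(e_1+\dots+e_4)$. Take the system $F_4$, put $m=6$, and translate $q$ by
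$(-T,-T,-T,5T)$. Modulo the period, the arguments of the short roots
$e_i,\ \sigma,\ \sigma+e_i,\ \sigma+e_i+e_j$ change by $-T,-T,-2T,-3T$. Those of the long
roots $e_i-e_j,\ e_i+e_j$ change by $0,-2T$.

In both cases the potential tends to $V-Ev$. It remains to apply Propositions
\ref{limit} and \ref{dual}.\done

For instance, in the centre-of-mass frame the three-particle Hamiltonian
\[
\widetilde H_b=
\frac{\frac12(p_1^2+p_2^2+p_3^2)+e^{q_1-q_2}+e^{q_2-q_3}+e^{q_3-q_1}+b}
{\sum_{j\in\Z/3}\sinh^{-2}\frac12(q_{j-1}-2q_j+q_{j+1})}
\]
is integrable for all but finitely many $b$. The lapse functions of Proposition
\ref{ex} depend on the ratios $a_\alpha/a_\beta$, as condition (b) requires.

We have not obtained the complete list for a single lattice with twins. In that case
the fourth Section shows only that, modulo $\E$, the positive-dimensional part of the
support of $v$ lies on the lines spanned by the differences of twins. Lapse functions
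depending on the momenta, and integrability at isolated values of $b$, are not treated
here.

\end{document}
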